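\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Or}{\mathrm{O}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\title[Closed geodesic 3-manifolds in link complements]{Closed totally geodesic 3-manifolds in hyperbolic link complements of tori in simply connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct hyperbolic link complements of $2$-tori in closed simply connected $4$-manifolds that contain closed embedded totally geodesic $3$-manifolds. This answers a question of Chu and Reid. Every closed totally geodesic $3$-manifold immersed in a Ratcliffe--Tschantz manifold has a finite cover that occurs in this way. We also obtain non-arithmetic examples, in infinitely many commensurability classes.
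\end{abstract}

\keywords{cusped hyperbolic manifold, Dehn filling, totally geodesic submanifold, 24-cell}

\maketitle

\section{Introduction}
\label{intro}

It is not known which closed orientable $3$-manifolds embed smoothly in $S^4$ (see \cite[Problem 3.20]{Kir}). One way to approach this for hyperbolic $3$-manifolds is to look for them as totally geodesic hypersurfaces in hyperbolic link complements. Here a \emph{link} in a closed smooth $4$-manifold is a finite union of disjoint $2$-tori with trivial normal bundles, and it is \emph{hyperbolic} if its complement has a complete hyperbolic metric of finite volume. One dimension lower the search succeeds: there are hyperbolic link complements in $S^3$ containing closed embedded totally geodesic surfaces \cite{MeR,Lei}.

The first hyperbolic link in $S^4$ was found by Ivan\v{s}i\'c \cite{I}. More examples, in $S^4$ and in other simply connected $4$-manifolds, appear in \cite{IRT,Sar}. They are built from the manifolds of Ratcliffe and Tschantz \cite{RT}, so they are arithmetic, and they contain infinitely many immersed closed totally geodesic $3$-manifolds \cite{CR1}. Chu and Reid \cite{CR1,CR2} proved that five of the examples in $S^4$ contain no embedded one. Their argument depends on the small volume of a link complement in $S^4$, and does not say whether simple connectivity is itself an obstruction. They asked \cite[Question 1.2]{CR2} whether a closed embedded totally geodesic $3$-manifold can occur in a hyperbolic link complement in \emph{any} closed simply connected $4$-manifold.

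We show that it can, and that all the immersed hypersurfaces occur after passing to finite covers. To state the result, let
\[J=x_1^2+x_2^2+x_3^2+x_4^2-x_5^2,\qquad q_d=x_1^2+x_2^2+x_3^2-dx_4^2 .\]
Let $\mathcal M$ be the set of closed hyperbolic $3$-manifolds commensurable with $\H^3/\Or^+(q_d,\Z)$ for some positive square-free integer $d\equiv 7 \pmod 8$. This set consists of infinitely many commensurability classes. They are exactly the classes of the closed totally geodesic hypersurfaces immersed in manifolds commensurable with $\H^4/\Or^+(J,\Z)$ (see \S\ref{locate}).

\begin{theorem}
\label{main}
Let $M_1,\dots,M_k\in\mathcal M$. There is a finite volume hyperbolic $4$-manifold $Y$, commensurable with $\H^4/\Or^+(J,\Z)$, with the following properties.
\begin{enumerate}
\item $Y$ contains disjoint embedded totally geodesic hypersurfaces $M_1',\dots,M_k'$, where $M_i'$ is a connected finite cover of $M_i$.
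\item For some $r$, the manifold $Y$ is a link complement in a smooth $4$-manifold homeomorphic to $\#_r(S^2\times S^2)$, and also in one homeomorphic to $\#_r(\CP^2\#\overline{\CP^2})$.
\end{enumerate}
\end{theorem}

A closed hypersurface in a simply connected manifold separates. So each $M_i'$ bounds geometrically and has integral $\eta$-invariant \cite{LR}, and one should expect finite covers to be needed. Part (2) also provides hyperbolic links in manifolds of the second homeomorphism type, whose existence is listed as unknown in \cite{CR2}.

The same construction gives non-arithmetic link complements. We know of no earlier ones in a simply connected $4$-manifold.

\begin{theorem}
\label{nonarith}
There are infinitely many pairwise incommensurable non-arithmetic hyperbolic $4$-manifolds, each of which is a link complement in a smooth manifold homeomorphic to some $\#_r(S^2\times S^2)$ and contains a closed embedded totally geodesic $3$-manifold.
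\end{theorem}

The usual way to embed an immersed hypersurface in a finite cover is to thicken it to a right-angled convex set and reflect in the sides, as in \cite{Sco,ALR}. The resulting group retracts onto the group of the hypersurface. This retraction kills the parabolic elements, so it survives every Dehn filling. Other methods show that arithmetic manifolds embed and bound geometrically \cite{LR2,KRS}, but do not control the fundamental group of a filling.

Our strategy is to destroy the retraction before reflecting. We start from a thickening made of ideal $24$-cells and enlarge it by further cells. We pair some of their facets so that a cusp follows any prescribed loop and closes up. Filling that cusp kills the loop. The three-colouring of the $24$-cell, and the idea of assembling cusps by pairing facets of one colour, come from Kolpakov and Martelli \cite{KM}. The doubling used for Theorem \ref{nonarith} is in the spirit of \cite{Ag,BT}.

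We do not estimate $r$, we do not identify the smooth structures, and we prove nothing new about $S^4$ itself. Our links also have many components, which leaves the following open.

\begin{quest}
What is the least Euler characteristic of a closed simply connected $4$-manifold with a hyperbolic link complement containing a closed embedded totally geodesic $3$-manifold? Can such a link be a single torus?
\end{quest}

\section{The 24-cell and colour doubles}
\label{setup}

We use the hyperboloid model of $\H^4$ given by $J$, and write $\langle\ ,\ \rangle$ for the associated bilinear form.

\subsection{The ideal 24-cell}
\label{cell}
Let $\cC$ be the regular ideal right-angled $24$-cell whose facets have the unit normals $(\pm e_i\pm e_j,1)$, $1\le i<j\le 4$ (see \cite{RT}). Its reflection group $W$ has finite index in $\Or^+(J,\Z)$. The full symmetry group $\widetilde W$ of the tessellation by copies of $\cC$ contains $W$ with finite index and lies in $\Or(J,\Z[1/2])$. The hyperplanes of the tessellation are called \emph{walls}.

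Colour the facets red, green and blue according to the partition of $\{1,2,3,4\}$ into $\{i,j\}$ and its complement. Adjacent facets have different colours. Let $G=(\Z/2\Z)^3$ have the three colours as a basis. The colouring defines a homomorphism $\kappa:W\to G$, whose kernel is torsion-free and preserves orientation.

The combinatorics of $\cC$ can be read from the cube $Q=[-1,1]^4$.
\begin{itemize}
\item The red facets correspond to the facets of $Q$. We give them \emph{labels} $x\in\{\pm1,\pm2,\pm3,\pm4\}$, with $-x$ opposite to $x$.
\item The green and blue facets correspond to the even and odd vertices of $Q$. Such a facet is adjacent to the four red facets on which the vertex lies, and to the four neighbouring vertices.
\item The ideal vertices correspond to the squares of $Q$. For $y\ne\pm x$ we write $xy$ for the ideal vertex given by the square $x\cap y$. Its link is a cube with three pairs of opposite faces: the red facets $x$ and $y$, the two green vertices of the square, and the two blue ones.
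\end{itemize}
The colour-preserving symmetries of $\cC$ are the signed permutations of the coordinates of $Q$ with an even number of sign changes. Every colour-preserving isometry between the links of two ideal vertices extends to one of these. For $y\neq\pm x$, the \emph{swap} $(x\ y)$ is the reflection of $Q$ exchanging the facets $x$ and $y$. It preserves colours and fixes the square $x\cap y$ pointwise.

\subsection{Complexes and their fillings}
\label{complexes}
A \emph{complex} is a connected orientable hyperbolic $4$-manifold with totally geodesic boundary and right-angled corners, obtained by pairing some facets of finitely many copies of $\cC$, called \emph{cells}. Green and blue facets must be paired by the identity of $\cC$. Red facets may be paired by any colour-preserving symmetry. The codimension one faces of a complex are its \emph{mirrors}. Each mirror has a colour, and each red mirror has a label. Distinct red mirrors are disjoint, so gluing two of them by a colour-preserving isometry gives another manifold with right-angled corners.

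Suppose that a complex contains disjoint compact totally geodesic hypersurfaces that meet the mirrors orthogonally. The components obtained by cutting along them are called \emph{pieces}, and the part of the boundary created by the cutting is the \emph{base}. A mirror of a piece is \emph{lateral} if it meets the base, and \emph{outer} otherwise.

Each cusp cross-section is tiled by cubes with coloured faces. We call a cusp a \emph{strand} if its cross-section is a product $\rho\times I$ or $\rho\times S^1$, where the second factor crosses the red faces and $\rho$ is a rectangle with two green and two blue sides. In the first case the strand is \emph{open}, and it \emph{joins} the red mirrors containing its two ends. In the second case it is \emph{closed}.

Let $N$ be a piece, or a union of pieces glued along their bases, in which every cusp is a strand. Let $\widehat N$ be obtained by truncating the cusps and attaching a $2$-handle $\rho\times D^2$ along each closed strand.

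The \emph{colour double} of $N$ is
\[D(N)=(G\times N)/\!\sim,\]
where $(g,p)\sim(g+c,p)$ whenever $p$ lies on a mirror of colour $c$ (see \cite{Dav}). It is a complete orientable hyperbolic manifold of finite volume. Its boundary is totally geodesic, and is the colour double of the base. An open strand gives one cusp of $D(N)$ and a closed strand gives two. All of these have $3$-torus cross-sections.

A \emph{marking} assigns colours to some of the open strands. A strand marked $c$ is said to \emph{merge} the two mirrors containing the faces of colour $c$ of its cross-section. The \emph{filling} associated with a marking is obtained from $D(N)$ by attaching copies of $T^2\times D^2$ as follows. For a closed strand we kill the curve $S^1$. For a strand marked $c$ we kill the product of the reflections in its two faces of colour $c$. The other cusps are left unfilled. A marking is \emph{sufficient} if, for each colour, any two mirrors of that colour are related by a sequence of mergers.

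\begin{lemma}
\label{fill}
Let $X$ be the filling of $D(N)$ associated with a marking.
\begin{enumerate}
\item If $\widehat N$ is simply connected and the marking is sufficient, then $X$ is simply connected.
\item If $\widehat N$ is spin, then $X$ is spin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regard $N$ as an orbifold with the mirrors as reflectors. Its fundamental group is $\Gamma=R\rtimes\pi_1(N)$, where $R$ is generated by the reflections in the mirrors of the universal cover of $N$. The group $\pi_1(D(N))$ is the kernel of the map $\Gamma\to G$ that kills $\pi_1(N)$ and sends each reflection to its colour. The filling is $G$-equivariant. Hence $\pi_1(X)$ is the kernel of the induced map $\overline\Gamma\to G$, where $\overline\Gamma$ is the quotient of $\Gamma$ by the normal closure of the filling curves.

The subgroup $\pi_1(N)$ dies in $\overline\Gamma$, since $\pi_1(\widehat N)=1$. So all the reflections lying over a given mirror become equal. Merged mirrors also give equal elements. Thus $\overline\Gamma$ is generated by three involutions, one of each colour. These commute, because any two colours are adjacent somewhere. Therefore $\overline\Gamma=G$.

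(2) The manifold $X$ is the colour double of a manifold with corners $\overline N$. This is obtained from $\widehat N$ by attaching the product of a rectangle and a half-disc along each marked strand, so it is spin. Let $\varphi_c\ge0$ be a defining function for the union of the mirrors of colour $c$. Then $X$ is the submanifold of $\overline N\times\R^3$ given by the three equations $u_c^2=\varphi_c$, and its normal bundle is trivial.
\end{proof}

\subsection{Reduction to two statements about pieces}
\label{reduction}
Let $\cR$ be the graph whose vertices are the outer red mirrors of a piece, and whose edges are the open strands with both ends on such mirrors. The piece is \emph{admissible} if:
\begin{itemize}
\item[(A1)] every cusp is a strand;
\item[(A2)] every green or blue mirror is adjacent to an outer red mirror, and every lateral red mirror is joined to an outer one by an open strand;
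\item[(A3)] $\cR$ is connected.
\end{itemize}
To \emph{enlarge} a piece means to add cells and pairings without changing a neighbourhood of the base. The theorems follow from the next two statements.

\begin{prop}
\label{key}
Let $M\in\mathcal M$. There is a complex $N$, cut by a compact connected totally geodesic hypersurface $T$ into two admissible pieces $N^+$ and $N^-$, such that:
\begin{enumerate}
\item $D(T)$ is connected and is a finite cover of $M$;
\item $\widehat{N^+}$ and $\widehat{N^-}$ are simply connected, and $\widehat N$ is spin.
\end{enumerate}
If $M$ is commensurable with $\H^3/\Or^+(q_d,\Z)$, then $T$ develops into $v^\perp$, where $v\in\Z^5$ is primitive and $J(v)=4d$.
\end{prop}

\begin{lemma}
\label{merge}
The disjoint union of admissible pieces $N_1,\dots,N_k$ can be enlarged to a single piece $N$ satisfying \textup{(A1)}, such that:
\begin{enumerate}
\item $\widehat N$ is homotopy equivalent to the wedge of the $\widehat{N_i}$;
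\item $N$ has a sufficient marking that leaves some open strand unmarked;
\item some cell of $N$ disjoint from the base has only one paired facet.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N_i=N_i^+\cup_{T_i}N_i^-$ be given by Proposition \ref{key} for $M_i$. Apply Lemma \ref{merge} to the collection $N_1^+,\dots,N_k^+$, and to each $N_i^-$ separately. Gluing the resulting $k+1$ pieces back along the $T_i$ gives a complex $N$ with $\widehat N$ spin. Set $Y=D(N)$. It is tiled by copies of $\cC$, so it covers $\H^4/\widetilde W$. It contains the disjoint hypersurfaces $M_i'=D(T_i)$, which proves (1).

Choose an unmarked open strand, and mark all the other unmarked open strands arbitrarily. The associated filling $X_0$ has one cusp. The connected hypersurfaces $M_i'$ cut $X_0$ into $k+1$ parts arranged in a tree, and each part is simply connected by Lemma \ref{fill}(1). So $X_0$ is simply connected, and so is every Dehn filling of its last cusp.

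Marking the last strand gives a closed manifold $X$, which is spin by Lemma \ref{fill}(2). It has signature zero, since $G$ contains elements that reverse its orientation. Also $\chi(X)=\chi(Y)$, which is the number of cells of $Y$ and so is at least $8$.

The unique spin structure on $X_0$ restricts to the remaining $3$-torus. Comparing it with the translation-invariant spin structure gives a homomorphism $\ell:H_1(T^3;\Z)\to\Z/2\Z$. It extends over the filling along a primitive class $\lambda$ exactly when $\ell(\lambda)\ne0$. Filling along a primitive class in the kernel of $\ell$ therefore gives a simply connected manifold $X'$ that is not spin. By additivity, $X'$ has the same Euler characteristic and signature as $X$. Now (2) follows from the classification of indefinite unimodular forms and Freedman's theorem \cite{Fr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonarith}]
Let $p\equiv7\pmod 8$ be prime. Take the piece $N^+$ given by Proposition \ref{key} for $d=p$, and enlarge it by Lemma \ref{merge}. Let $Y_p$ be the double of $D(N^+)$ along its boundary $D(T)$. This is the colour double of $N^+\cup_TN^+$. As in the previous proof, $Y_p$ is a link complement in a manifold homeomorphic to some $\#_r(S^2\times S^2)$, and it contains $D(T)$.

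Regard $N^+$ as an orbifold in which the mirrors and $T$ are all reflectors. Its group $\Delta$ contains $\pi_1(Y_p)$ with finite index. It is generated by a subgroup of $\widetilde W$ and the reflection $r_v$ in $v^\perp$, so $\Delta<\Or(J,\Z[1/2p])$.

Consider a lift of a cell with only one paired facet. The unit normals of its other $23$ facets span $\Z[1/2]^5$. Since $v$ is primitive, one of these normals $e$ has $\langle v,e\rangle$ prime to $p$. The element $r_vr_e\in\Delta$ has trace
\[1+\langle v,e\rangle^2/p,\]
so it has an eigenvalue that is not integral at $p$. The same holds for all its non-trivial powers, and the eigenvalue also occurs in the adjoint representation. Hence $Y_p$ is not arithmetic.

The set of odd primes at which some element has a non-integral eigenvalue is a commensurability invariant. For $Y_p$ it is $\{p\}$. So the manifolds $Y_p$ are pairwise incommensurable.
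\end{proof}

We prove Lemma \ref{merge} in \S\ref{merging}. Proposition \ref{key} is proved by building a first complex in \S\ref{collar} and enlarging it in \S\ref{killing}.

\section{A collar for the hypersurface}
\label{collar}

\subsection{Locating the hypersurface}
\label{locate}
A hyperplane whose stabilizer in $\Or^+(J,\Z)$ is a lattice has the form $v^\perp$ with $v$ rational. We may scale $v$ so that $J(v)$ is a positive square-free integer $d$. By Witt's theorem, $J|_{v^\perp}$ is rationally equivalent to $q_d$. The stabilizer is cocompact exactly when $q_d$ is anisotropic \cite{BHC}, that is, when $d\equiv7\pmod 8$. This explains the description of $\mathcal M$ in \S\ref{intro}.

Fix such a $d$. The vectors
\[n_1=(1,1,0,0,1),\quad n_2=(1,0,1,0,1),\quad n_3=(1,0,0,1,1)\]
are orthonormal. They are the normals of three facets of $\cC$ of different colours. These facets meet along the edge with ideal endpoints $\xi=(1,0,0,0,1)$ and $\eta=(1,1,1,1,2)$, and $\langle\xi,\eta\rangle=-1$. Put
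\[v=2\xi-d\eta,\qquad \Pi=v^\perp .\]
Then $v$ is primitive and $J(v)=4d$. The space $v^\perp$ has the orthogonal basis $n_1,n_2,n_3,2\xi+d\eta$, with norms $1,1,1,-4d$. So $\Pi$ crosses the edge orthogonally.

Let $S<W$ be the subgroup preserving $\Pi$ and each of its sides. It acts cocompactly on $\Pi$, is commensurable with $\Or^+(q_d,\Z)$, and contains the reflections $r_1,r_2,r_3$ in the three facets.

\subsection{The convex hull}
A wall that does not cross $\Pi$ is at positive distance from it, because a point of tangency would be a rational isotropic line in $v^\perp$. Let $K$ be the intersection of all the half-spaces that contain $\Pi$ and are bounded by walls. It is an $S$-invariant convex union of cells, and it contains $\cC$.

\begin{lemma}
\label{finite}
The cells of $K$ form finitely many $S$-orbits. Each facet of $K$ is a finite union of octahedra, and each cusp of $K$ has a finite box as its cross-section.
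\end{lemma}

\begin{proof}
Suppose there are infinitely many orbits. Then there are infinitely many distinct $W$-translates of $\Pi$, none of which is separated from $\cC$ by a wall. The orbit of $\Pi$ is locally finite, so a subsequence converges to a point $\zeta\in\partial\H^4$.

If $\zeta$ is not a vertex of $\cC$, it lies strictly beyond the wall of some facet of $\cC$. This wall eventually separates the translates from $\cC$. If $\zeta$ is a vertex, place it at infinity in the upper half-space. The translates are hemispheres of bounded radius, since $\Pi$ has compact image in $\H^4/W$. Their boundaries leave every compact subset of $\R^3$, so they are eventually separated from $\cC$ by a vertical wall. Both cases give a contradiction.

It follows that the centres of the cells of $K$, and of their facets, lie within a bounded distance of $\Pi$. The points within this distance form a compact subset of any wall at positive distance from $\Pi$, and of any horosphere centred outside $\partial\Pi$. This gives the remaining finiteness statements. A finite convex union of cubes is a box.
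\end{proof}

Let $\partial^+K$ be the part of $\partial K$ on a chosen side of $\Pi$. Each ray normal to $\Pi$ on that side either meets $\partial^+K$ exactly once or ends at an ideal vertex of $K$. So $\partial^+K$ is homeomorphic to the complement of a discrete subset of $\Pi$, and is connected.

\begin{lemma}
\label{connected}
The graph whose vertices are the red facets in $\partial^+K$, and whose edges are the cusps on that side, is connected.
\end{lemma}

\begin{proof}
Each ideal vertex of $\partial^+K$ is an edge of the graph. Since $\partial^+K$ is connected, it suffices to show that the endpoints $\zeta,\zeta'$ of an edge of an octahedron $o\subset\partial^+K$ lie in the same component of the graph. This is clear if $o$ is red.

Otherwise let $F$ be the facet of $K$ containing $o$. The edge $\zeta\zeta'$ lies in exactly one triangle $t$ of $o$ that is contained in a red wall. We use induction on the number of octahedra of $F$ separated from $o$ by that wall. If there are none, then $t$ lies in a red facet of $K$, and this facet contains both $\zeta$ and $\zeta'$.

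If there are some, let $o'\subset F$ be the octahedron on the other side of $t$. The vertices $\zeta$ and $\zeta'$ are connected by two edges of $o'$ that are not in $t$. The red walls through these edges are disjoint from the one through $t$ and lie beyond it. So each separates fewer octahedra from $o'$, and the inductive hypothesis applies.
\end{proof}

\subsection{The first complex}
Let $M\in\mathcal M$ be commensurable with $\Pi/S$. After conjugating $\pi_1(M)$, we can choose a normal subgroup $S_0$ of finite index in $S$ that is contained in $\ker\kappa$ and in $\pi_1(M)$. Put $S_1=S_0\langle r_1,r_2,r_3\rangle$, so that $S_1\cap\ker\kappa=S_0$.

Let $R$ be the subgroup generated by all the reflections in $S_1$. Their walls are orthogonal to $\Pi$. Let $P$ be the intersection of $K$ with the chamber of $R$ containing $\cC$, and let $A$ be the stabilizer of $P$ in $S_0$. The group $S_1$ is the semidirect product of $R$ and the stabilizer of the chamber, so $R\rtimes A$ has finite index in $S_1$. The group $A$ is torsion-free and preserves orientation. Hence
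\[N=P/A\]
is a complex, with all its pairings given by the identity of $\cC$. The compact hypersurface $T=(\Pi\cap P)/A$ cuts it into two pieces $N^\pm$.

\begin{lemma}
\label{first}
The manifold $D(T)$ is a connected finite cover of $M$, and $N$ is spin. Each piece $N^\pm$ is admissible and has no closed strands. Moreover:
\begin{enumerate}
\item every element of $\pi_1(N^\pm)$ is represented by a loop that runs inside outer red mirrors and along edges of $\cR$;
\item every loop in $N$ in general position crosses an even number of green facets and an even number of blue facets.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypersurface $T$ meets mirrors of all three colours, so $D(T)$ is connected. It equals $\Pi/((R\rtimes A)\cap\ker\kappa)$, which covers $\Pi/S_0$ and hence $M$. The complex $N$ deformation retracts to the orientable $3$-manifold $T$, so it is spin. Statement (2) holds because $\kappa(A)=0$.

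The group $S$ has no parabolic elements. So every cusp of $N$ is a box, and no strand has both ends on lateral mirrors. Every mirror of $N^\pm$ contains an ideal vertex. This gives (A1) and (A2).

The quotient map $K\to K/R=P$ takes the facets of $K$ to outer mirrors and cusps to cusps. If the image of a cusp has a lateral red end, then both red ends of that cusp go to the same outer mirror. So Lemma \ref{connected} shows that the analogue of $\cR$ is connected on each side of $\Pi$ in $P$. This gives (A3). It also gives (1), because each half of $P$ is convex, and so is the universal cover of $N^\pm$.
\end{proof}

\section{Layers, mergers and turns}
\label{tools}

A \emph{port} is an outer red mirror consisting of a single octahedron. Every strand ending on a port has a single square as its rectangle $\rho$. Let $\cP\subset\cR$ be the subgraph spanned by the ports. We regard its edges as paths along the strands.

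\subsection{Layers}
Let $f$ be an outer red mirror with label $x$. For each cell $\sigma$ whose facet $x$ lies in $f$, take a new cell $\sigma^x$ and pair it with $\sigma$ along $x$ by the identity. If $\sigma$ and $\tau$ are paired along a green or blue facet adjacent to $x$, pair $\sigma^x$ and $\tau^x$ along the same facet. The new cells form the \emph{layer} on $f$. The layer on a port is a single cell.

The green and blue facets of $\sigma^x$ adjacent to $-x$ are all unpaired, and we call them its \emph{top} facets. So the red facet $-x$ is a port, the \emph{top port} of $\sigma^x$. The other red facets of the layer assemble into \emph{side mirrors}, one for each cusp of $f$.

A cell of the layer has three kinds of ideal vertices.
\begin{itemize}
\item The vertices $xy$ prolong the strands that ended on $f$. These now end on side mirrors.
\item The vertices $(-x)y$ give \emph{top strands}, each joining a top port to a side mirror.
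\item The other twelve vertices give \emph{side strands}. Each of these is a box made of one, two or four cubes.
\end{itemize}

\begin{lemma}
\label{layer}
\begin{enumerate}
\item The top strands connect all the top ports and side mirrors of a layer. This remains true after deleting the side mirrors with one given label.
\item Attaching a layer preserves admissibility and the homotopy type of $\widehat N$.
\item Suppose that a second layer is attached on a side mirror with label $y$, with cells $\sigma^{xy}$. Then the facet $-x$ of $\sigma^{xy}$ is a port. There is a path in $\cP$ through this port, contained in $\sigma^x\cup\sigma^{xy}$, from the top port of $\sigma^x$ to the top port of $\sigma^{xy}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two cells of the layer that are paired along a green or blue facet share three side mirrors, with different labels. This gives (1). It also gives (A3), and the rest of (2) is immediate.

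For (3), a green or blue facet of $\sigma^{xy}$ can be paired only if it corresponds to a vertex of the square $x\cap y$. No such facet is adjacent to $-x$. The path consists of the strands through the ideal vertices $(-x)y$ and $(-x)(-y)$.
\end{proof}

The only other operation we use is to pair red mirrors in newly attached layers. Immediately after such a pairing, the cells involved will have at most three paired red facets. Each green or blue facet is adjacent to four red ones, so (A2) is preserved. We will therefore check only (A1) and (A3).

\subsection{Merging the mirrors}
\label{merging}

\begin{proof}[Proof of Lemma \ref{merge}]
Each $N_i$ has a port, after attaching a layer if necessary. To join two pieces, attach a cell to a port of each and pair the two top ports. No strand closes up. The side ports of the two cells are connected by strands, so the result is admissible. After $k-1$ such steps we have a single admissible piece satisfying (1).

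Now attach a layer to every outer red mirror $f$. To each top port of these layers attach a \emph{tower} of two cells, the second on the top port of the first. This preserves (1) and gives (3).

Mark red all the open strands that existed before this step, and all the top strands of the layers and towers. By Lemma \ref{layer}(1), the new red mirrors over a given $f$ are all merged. By (A2) and (A3), so are all the red mirrors.

It remains to mark the side strands. In a cell attached along $x$, the side strands correspond to the twelve edges of the $3$-cube $x\subset Q$. Consider an edge with green endpoint $u$ and blue endpoint $w$. Let $u'$ and $w'$ be the neighbours of $u$ and $w$ on the facet $-x$, so that $u'$ is blue and $w'$ is green. The green faces of the corresponding cusp cube are $u$ and $w'$, and its blue faces are $w$ and $u'$.

The edges of a $3$-cube split into a Hamiltonian cycle and a perfect matching. In the first cell of a tower, mark the cycle green and the matching blue. This merges all the green facets of the cell, and merges its lower blue facets with its top blue facets in pairs. In the second cell, mark the cycle blue and the matching green. As a result all the green mirrors meeting the tower are merged, and so are all the blue ones. In particular, the top green facets of any one cell of a layer are merged.

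In the layer on $f$, mark green the side strands belonging to one of the three directions of the $3$-cube, and blue those belonging to a second. Leave the third direction unmarked. Let $u$ be a green facet of a cell $\sigma^x$ that is adjacent to $x$. If $u$ is unpaired, a green side strand merges it with a top facet of $\sigma^x$. If $u$ is paired with $\tau^x$, that strand merges a top green facet of $\sigma^x$ with one of $\tau^x$. If $\sigma^x$ and $\tau^x$ are paired along a blue facet $w$, their top green facets $w'$ already lie in the same mirror.

Since $f$ is connected, all the green mirrors adjacent to $f$ or lying over it are merged. If $f$ and $f'$ are joined by a strand, a green side of that strand lies in a mirror adjacent to both. So all green mirrors are merged, by (A2) and (A3). The same argument applies to blue, and this proves (2).
\end{proof}

\subsection{Turns}
The next construction joins two strands at a port without creating new topology.

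\begin{lemma}
\label{turn}
Let $p$ be a port with label $x$, and let $xy$ and $xy'$ be two of its ideal vertices. There is a complex $E$ with no green or blue pairings, called a \emph{turn}, which can be attached along $p$ and has the following properties.
\begin{enumerate}
\item The strands at $xy$ and $xy'$ are joined to each other through $E$.
\item The other four strands at $p$ end on ports of $E$. All the ports of $E$ are connected by open strands contained in $E$.
\item The cusps contained in $E$ are strands, and $\widehat E$ is contractible.
\end{enumerate}
If $y'=-y$, there are two turns whose identifications of the two square cross-sections differ by a rotation through $\pi$.
\end{lemma}

\begin{proof}
Suppose first that $y'\ne-y$. Attach one cell to $p$, and pair its facets $y$ and $y'$ by the swap $(y\ y')$. This joins the two strands and identifies their cross-sections by the swap. The cusp at $yy'$ becomes a closed strand, since the swap fixes that square. It runs once over the new $1$-handle, so $\widehat E$ is contractible. No other cusp contained in $E$ closes up. The four remaining side facets are ports, and top strands join each of them to the top port.

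Now suppose that $y'=-y$. By symmetry we may take $x=4$ and $y=1$. Attach a cell $\sigma$ to $p$. On its ports $1,2,3,-1$ attach turns of the first kind, so as to join in order the strands through the ideal vertices
\[41,\quad 12,\quad 23,\quad 3(-1),\quad (-1)4 .\]
Properties (1) and (3) are clear. Property (2) holds because no top strand of $\sigma$ has been used.

The cross-sections are identified by applying the swaps $(4\ 2)$, $(1\ 3)$, $(2\ {-1})$, $(3\ 4)$ in this order. Their product takes the facets $2$ and $3$ of $Q$ to $3$ and $-2$. If we use the port $-2$ in place of the port $2$, the product takes them to $-3$ and $2$ instead. These two identifications differ by a rotation through $\pi$.
\end{proof}

\section{Killing the fundamental group}
\label{killing}

Let $N=N^+\cup_TN^-$ be the complex of Lemma \ref{first}, and fix a spin structure on it. We will enlarge each piece so that it stays admissible, the spin structure extends over $\widehat{N^\pm}$, and $\widehat{N^\pm}$ becomes simply connected. The two pieces are treated independently, so from now on $N$ denotes one of them.

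\subsection{Moving the loops to the ports}

\begin{lemma}
\label{toports}
The piece $N$ can be enlarged to an admissible piece $N_1$ such that the spin structure extends over $\widehat{N_1}$, and $\pi_1(\widehat{N_1})$ is normally generated by finitely many embedded cycles in $\cP$.
\end{lemma}

\begin{proof}
By Lemma \ref{first}(2), the cells of $N$ can be given \emph{parities} in $(\Z/2\Z)^2$. Crossing a green facet changes the first coordinate, crossing a blue facet changes the second, and crossing a red facet changes nothing. All new pairings will respect this. In particular, parity is constant along paths in $\cP$.

In this proof nothing is attached to a top port, or to the intermediate port in Lemma \ref{layer}(3). So the paths given by that lemma persist.

\smallskip
\noindent\emph{Step 1: closing the strands of $N$.}
Attach layers on all the outer red mirrors of $N$, and then second layers on all the side mirrors of these layers. Let $s$ be an edge of the original graph $\cR$, with rectangle $\rho$ and ideal vertex $xy$. Each end of $s$ is now a side mirror of a second layer. It has label $x$ or $y$, and consists of one octahedron for each square of $\rho$.

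Pair the two octahedra corresponding to each square, by the identity if their labels agree and by the swap $(x\ y)$ if not. This glues two contractible mirrors and closes $s$ to $\rho\times S^1$. The new $1$-handle is cancelled by the $2$-handle along $s$. The other strands meeting these two mirrors end in the two second layers, so they remain open. Among them are the top strands, which now join the top ports of corresponding cells. By Lemma \ref{layer}(1), the graph $\cR$ is still connected.

Do this for every $s$. In $\widehat N$, a path along $s$ between two cells of the first layers is now homotopic to a path in $\cP$ between their top ports. This path goes up to the second layer by Lemma \ref{layer}(3), across the new pairing, and down again.

\smallskip
\noindent\emph{Step 2: reducing to dominoes.}
In a second layer, with cells $\sigma^{xy}$, attach third layers on all the side mirrors with labels $z\notin\{\pm x,\pm y\}$. In a cell $\sigma^{xyz}$, the only green or blue facets that can be paired are the two endpoints of the edge $x\cap y\cap z$ of $Q$. Let $w$ be a label on the fourth axis. The facet $w$ of $Q$ contains just one of these endpoints. So a mirror with label $w$ in a third layer is either a port or a \emph{domino}, meaning two octahedra joined across a single green or blue facet.

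The \emph{crossing} of a domino in a layer is the path between the top ports of its two cells that passes through this facet. Suppose that $\sigma^x$ and $\tau^x$ are paired along a facet $e$ in a first layer. Let $y,z,w$ be the other three red facets adjacent to $e$. Then $\sigma^{xyz}$ and $\tau^{xyz}$ carry a domino with label $w$. By Lemma \ref{layer}(3), the path from $\sigma^x$ to $\tau^x$ through $e$ is homotopic to its crossing, preceded and followed by paths in $\cP$.

Combining this with Step 1 and Lemma \ref{first}(1), we see that $\pi_1(\widehat N)$ is generated by loops made of edges of $\cP$ and crossings of these dominoes. If there are no such dominoes, we are done.

\smallskip
\noindent\emph{Step 3: replacing the dominoes by four standard ones.}
Let $H$ be a new complex made of four cells around the intersection of a green and a blue facet. Give its cells the four parities. It has the shape of a third layer, with its lower red mirror left unpaired. So it has four top ports and, on the fourth axis, two green and two blue dominoes. The crossings of these dominoes form a null-homotopic loop through the four top ports. The graph $\cR$ of $H$ is connected.

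The two cells of a domino have an unordered pair of parities, which we call its \emph{class}. There are four classes, and $H$ has one domino in each. Let $\delta$ be a domino from Step 2, and let $\delta_0$ be the domino of $H$ in the same class. Attach layers on $\delta$ and $\delta_0$. Each of these layers has three side mirrors that are dominoes. Choose one in each layer, and glue them together preserving parity.

There are six ways to do this, given by the bijections between the three ideal vertices of the central triangles of the two dominoes. In each layer, one of these three vertices lies on a strand coming from below. Four of the six gluings do not match these two vertices, and both orientation behaviours occur among the four. Choose one of them for which the result is orientable.

Every strand through the new pairing then has an end in one of the two new layers, so no strand closes up. We have attached a $1$-handle, and the spin structure extends over it. A top strand through the pairing misses the central triangle, so it ends on a port of the opposite layer. That port is either the top port or is joined to it by a top strand. Together with Lemma \ref{layer}(1), this shows that $\cR$ is connected.

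It also shows, by Lemma \ref{layer}(3), that there are two paths $\ell,\ell'$ in $\cP$ over the new handle, one in each of the two parities, joining the top ports at $\delta$ to those at $\delta_0$. The crossing of $\delta$ is homotopic to the path that follows $\ell$, then the crossing of $\delta_0$, then $\ell'$ backwards.

The layer on $\delta_0$ still has an unused domino. Its crossing is homotopic to that of $\delta_0$, up to paths in $\cP$. Use it in place of $\delta_0$ for the next domino of the same class, and continue until all the dominoes from Step 2 have been treated. Call the result $N_1$.

The group $\pi_1(\widehat{N_1})$, based at a top port of $H$, is now generated by loops made of crossings in $H$ and paths in $\cP$ between top ports of $H$. These four ports have different parities, so each such path in $\cP$ is closed. The crossings in $H$ contribute nothing, since $H$ is contractible. So the group is normally generated by closed paths in $\cP$, and hence by the finitely many embedded cycles in $\cP$.
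\end{proof}

\subsection{Killing a cycle}

\begin{lemma}
\label{kill}
Let $N$ be an admissible piece with a spin structure on $\widehat N$, and let $\gamma$ be an embedded cycle in $\cP$. Then $N$ can be enlarged to an admissible piece $N'$ such that:
\begin{enumerate}
\item $\pi_1(\widehat{N'})=\pi_1(\widehat N)/\langle\!\langle\gamma\rangle\!\rangle$;
\item the spin structure extends over $\widehat{N'}$;
\item every embedded cycle of ports in $N$ is freely homotopic in $\widehat{N'}$ to an embedded cycle of ports in $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Joining the strands of $\gamma$ by turns would kill $\gamma$, but it would remove them from $\cR$. So we first make a parallel copy of $\gamma$.

Let $p$ be a port on $\gamma$, with label $x$, and suppose that $\gamma$ uses its ideal vertices $xy$ and $xy'$. Attach a cell $\sigma$ to $p$. Then attach cells $\tau$ and $\tau'$ to the facets $y$ and $y'$ of $\sigma$. The two strands of $\gamma$ at $p$ now end on the facets $x$ of $\tau$ and $\tau'$. Do this at every port of $\gamma$.

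For each strand of $\gamma$, pair the two octahedra at its ends so that it closes up as a product. Each new $1$-handle is cancelled by the $2$-handle along that strand. No other strand closes up, since the other five ideal vertices of the facet $x$ of $\tau$ lead to unpaired facets of $\tau$.

There is now an embedded cycle $\gamma'$ in $\cP$ that is homotopic to $\gamma$ in $\widehat N$. Near $p$ it visits the five ports
\[-y\text{ of }\tau,\quad -x\text{ of }\tau,\quad -x\text{ of }\sigma,\quad -x\text{ of }\tau',\quad -y'\text{ of }\tau' .\]
It passes from $\tau$ across the new pairing along the strand through $x(-y)$, and similarly from $\tau'$. At each of the four ports in $\tau$ and $\tau'$ it uses two opposite ideal vertices.

We claim that the ports of $\sigma\cup\tau\cup\tau'$ are connected by strands that lie in these cells and are not in $\gamma'$. Let $z$ range over the four labels other than $\pm x,\pm y$. Each port $z$ of $\tau$ is joined to the ports $-x$ and $-y$ of $\tau$. For $z\ne y'$, the strand through $yz$ joins it to the port $z$ of $\sigma$. The same holds for $\tau'$. Finally, the four side ports of $\sigma$ are joined to its top port. This proves the claim.

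The four strands at $p$ that are not in $\gamma$ end on side ports of $\sigma$. Also, the strands through $xz$ cross the new pairings and are not in $\gamma'$. So even after the edges of $\gamma'$ are deleted, the old graphs $\cP$ and $\cR$ are recovered from subgraphs of the new ones by collapsing a connected subgraph near each $p$. This correspondence respects homotopy classes in $\widehat N$.

Now attach a turn at every port of $\gamma'$, joining its two strands there. By Lemma \ref{turn}(2) and (3), the previous paragraph remains true. This gives (A3) and (3). The strands of $\gamma'$ form a single cusp, whose cross-section is a square bundle over the circle.

It remains to choose the turns so that this cusp is a closed strand and the spin structure extends over its $2$-handle. The monodromy of the bundle preserves colours and orientation, so it is the identity or the rotation through $\pi$. The spin structure extends uniquely over each $\widehat E$. It lifts the monodromy to an element $m$ of the subgroup $\Z/4\Z<\mathrm{Spin}(2)$ lying over these two rotations. Both of our requirements hold exactly when $m$ is one particular element of this subgroup.

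At a port where $\gamma'$ uses opposite vertices, Lemma \ref{turn} offers two turns. Exchanging one for the other multiplies $m$ by a generator of $\Z/4\Z$, and this generator does not depend on the choices at the other ports. There are at least four such ports. Given three generators of $\Z/4\Z$, not necessarily distinct, every element of the group is the product of some of them. So we can achieve the required value of $m$.

This gives (A1) and (2). Up to homotopy, $\widehat{N'}$ is obtained from $\widehat N$ by attaching one $2$-cell along $\gamma$, which gives (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Start with the complex of Lemma \ref{first}, and apply Lemma \ref{toports} to each of its two pieces. In each piece we obtain finitely many embedded cycles of ports that normally generate the fundamental group. Apply Lemma \ref{kill} to the first cycle. By parts (1) and (3) of that lemma, the new group is normally generated by one fewer embedded cycle.

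After finitely many steps both $\widehat{N^+}$ and $\widehat{N^-}$ are simply connected. Their spin structures agree along $T$, so $\widehat N$ is spin. A neighbourhood of $T$ has not changed, so the statements about $T$ follow from \S\ref{locate} and Lemma \ref{first}.
\end{proof}

\begin{rem}
There is no arithmetic analogue of Theorem \ref{main} in dimension $n\ge5$. A totally geodesic hypersurface in a cusped arithmetic hyperbolic $n$-manifold is defined by an indefinite rational form in $n$ variables. For $n\geq5$ such a form is isotropic, so the hypersurface is never closed.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, {\em Systoles of hyperbolic $4$-manifolds}, arXiv:math/0612290.

\bibitem{ALR} I. Agol, D. D. Long and A. W. Reid, {\em The Bianchi groups are separable on geometrically finite subgroups}, Ann. of Math. {\bf 153} (2001), 599--621.

\bibitem{BT} M. Belolipetsky and S. Thomson, {\em Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. {\bf 11} (2011), 1455--1469.

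\bibitem{BHC} A. Borel and Harish-Chandra, {\em Arithmetic subgroups of algebraic groups}, Ann. of Math. {\bf 75} (1962), 485--535.

\bibitem{CR1} M. Chu and A. W. Reid, {\em Embedding closed hyperbolic 3-manifolds in small volume hyperbolic 4-manifolds}, Algebr. Geom. Topol. {\bf 21} (2021), 2627--2647.

\bibitem{CR2} M. Chu and A. W. Reid, {\em Totally geodesic hyperbolic 3-manifolds in hyperbolic link complements of tori in $S^4$}, arXiv:2109.01687.

\bibitem{Dav} M. W. Davis, {\em The Geometry and Topology of Coxeter Groups}, Princeton University Press (2008).

\bibitem{Fr} M. H. Freedman, {\em The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{I} D. Ivan\v{s}i\'c, {\em Hyperbolic structure on a complement of tori in the $4$-sphere}, Adv. Geom. {\bf 4} (2004), 119--139.

\bibitem{IRT} D. Ivan\v{s}i\'c, J. G. Ratcliffe and S. T. Tschantz, {\em Complements of tori and Klein bottles in the $4$-sphere that have hyperbolic structure}, Algebr. Geom. Topol. {\bf 5} (2005), 999--1026.

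\bibitem{Kir} R. Kirby (ed.), {\em Problems in low-dimensional topology}, in Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. {\bf 2.2}, Amer. Math. Soc. (1997), 35--473.

\bibitem{KM} A. Kolpakov and B. Martelli, {\em Hyperbolic four-manifolds with one cusp}, Geom. Funct. Anal. {\bf 23} (2013), 1903--1933.

\bibitem{KRS} A. Kolpakov, A. W. Reid and L. Slavich, {\em Embedding arithmetic hyperbolic manifolds}, Math. Res. Lett. {\bf 25} (2018), 1305--1328.

\bibitem{Lei} C. J. Leininger, {\em Small curvature surfaces in hyperbolic 3-manifolds}, J. Knot Theory Ramifications {\bf 15} (2006), 379--411.

\bibitem{LR} D. D. Long and A. W. Reid, {\em On the geometric boundaries of hyperbolic $4$-manifolds}, Geom. Topol. {\bf 4} (2000), 171--178.

\bibitem{LR2} D. D. Long and A. W. Reid, {\em Constructing hyperbolic manifolds which bound geometrically}, Math. Res. Lett. {\bf 8} (2001), 443--455.

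\bibitem{MeR} W. Menasco and A. W. Reid, {\em Totally geodesic surfaces in hyperbolic link complements}, in Topology '90, de Gruyter (1992), 215--226.

\bibitem{RT} J. G. Ratcliffe and S. T. Tschantz, {\em The volume spectrum of hyperbolic $4$-manifolds}, Experiment. Math. {\bf 9} (2000), 101--125.

\bibitem{Sar} H. Saratchandran, {\em Finite volume hyperbolic complements of $2$-tori and Klein bottles in closed smooth simply connected $4$-manifolds}, New York J. Math. {\bf 24} (2018), 443--450.

\bibitem{Sco} P. Scott, {\em Subgroups of surface groups are almost geometric}, J. London Math. Soc. {\bf 17} (1978), 555--565.

\end{thebibliography}

\end{document}
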